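\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\bE{\mathbb{E}}
\def\sG{\mathsf{G}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\osc}{osc}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Neumann problem with rough coefficients]{Neumann problem for non-divergence parabolic equations with coefficients rough near the boundary in weighted Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K20, 35R05, 35B45, 35J25}
\keywords{$L_p$ estimates, weighted Sobolev spaces, Neumann problem, measurable coefficients}

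\begin{abstract}
We prove the unique solvability of the Neumann problem for non-divergence form parabolic equations on a half space, in Sobolev spaces with the weight $x_1^{\theta-d}$, for
$d-1+C\omega<\theta<d-1+p-C\omega$.
Here $\omega$ bounds the average over scales of the spatial oscillation of the leading coefficients at the boundary. In the interior we assume only a smallness condition independent of $\theta$. If the oscillation is measured in both time and space, it can be replaced by its square. Examples show that both rates are optimal. The proof rests on a necessary and sufficient condition for the weighted estimate of a Green operator, valid for arbitrary measurable coefficients and all $A_p$ weights.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about $L_p$ estimates for the Neumann problem
\begin{equation}\label{eq}
\begin{cases}
u_t-a_{ij}D_{ij}u+b_iD_iu+cu+\lambda u=f&\text{in }(-\infty,T)\times\bR^d_+,\\
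D_1u=0&\text{on }\{x_1=0\},
\end{cases}
\end{equation}
where $\bR^d_+=\{(x_1,x'):x_1>0\}$. The underlying measure is $x_1^{\theta-d}\,dx\,dt$ with $d-1<\theta<d-1+p$. We ask how irregular the leading coefficients may be for a given $\theta$.

These weights were used by Krylov \cite{Kry99} for the Dirichlet problem. Kozlov and Nazarov \cite{KN} treated the oblique derivative problem with coefficients measurable in $t$ and continuous in $x$. Dong, Kim, and Zhang \cite[Theorem 2.3]{DKZ} proved the unique solvability of \eqref{eq} when the mean oscillation of $a_{ij}$ in $x$ is at most $\rho(d,\delta,p,\theta)$ on all small cylinders. Dong and Kim \cite{DK18} extended the estimate to $A_p$ weights, to mixed norms, and to coefficients measurable in $x_1$. More recently, Kim and Ryu \cite{KR} studied the stochastic Neumann problem with coefficients independent of $x$. Some condition on the coefficients is needed even when $d=1$; see \cite{Kry16,DL}.

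In \cite{DKZ,DK18} the oscillation must be small at every small scale up to the boundary, and the dependence of the threshold on $\theta$ is not determined. By contrast, as pointed out in \cite[Remark 2.2]{DKZ}, the Dirichlet theory of \cite{DK15} involves only cylinders whose size is proportional to their distance from the boundary.

We prove three results. Write $\Theta=\min\{\theta-d+1,\,d-1+p-\theta\}$.

First, we solve \eqref{eq} when the oscillation is small on cylinders of radius at most $R_0\min\{x_1,1\}$. Here $R_0>0$ is arbitrary and the smallness does not depend on $\theta$. At the boundary the oscillation may be of order one at infinitely many scales. Only its average over scales has to be less than a small multiple of $\Theta$ (Theorem \ref{main}). In particular, the theorem of \cite{DKZ} holds with $\rho$ proportional to $\Theta$. For coefficients with small oscillation in $(t,x)$, and hence for elliptic equations, a threshold proportional to $\Theta^{1/2}$ suffices.

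Second, both rates are optimal for parabolic equations, at both ends of the interval, for every $d$ and $p$ (Theorem \ref{sharp}). Thus irregularity in time, which is harmless for coefficients independent of $x$, changes the admissible oscillation from $\Theta^{1/2}$ to $\Theta$.

Third, we drop all regularity assumptions. For measurable coefficients and any $A_p$ weight, a Green operator solves \eqref{eq} with the weighted estimate if and only if two inequalities hold away from the diagonal, one in each variable (Theorem \ref{criterion}). There is no loss in the exponent or in the weight.

Our proof of the criterion uses the level set method of Caffarelli \cite{Caf} and Caffarelli--Peral \cite{CP}. Measuring the data against the Green function goes back to Escauriaza \cite{Esc}. The use of Gehring's lemma to reach an equivalence is modeled on Shen's theorem \cite{Shen} for divergence form operators. To verify the criterion, we run an excess decay iteration at the boundary, for solutions as in \cite{Caf} and for adjoint solutions in the spirit of \cite{DEK}. A linear smallness threshold, as a function of the integrability exponent, was found for divergence form elliptic equations in \cite{BDGP}. Our quadratic gain comes from a martingale formed by tangential averages on the boundary. It is analogous to the quadratic bounds for conformal maps in \cite{BP,Mak}. The examples are built from Riesz products; singular behavior of a related kind for parabolic equations was found by Fabes and Kenig \cite{FK}.

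Section 2 contains the notation and the main results. We prove the criterion in Section 3, the solvability theorem in Section 4, and its optimality in Section 5.

\section{Preliminaries and main results}

Let $d\ge1$, $\Omega=\bR\times\bR^d_+$, and $\Omega_T=\Omega\cap\{t<T\}$. For $X=(t,x)$ and $Y=(s,y)$, set $|X-Y|=\max\{|x-y|,|t-s|^{1/2}\}$ and
\[
Q_r(X)=\{Y\in\bR^{d+1}:|X-Y|<r\},\qquad Q_r^+(X)=Q_r(X)\cap\Omega .
\]
Centers lie in $\overline\Omega$. A \emph{boundary cylinder} is a set $Q_r^+(Z)$ with $Z\in\partial\Omega$. H\"older norms refer to the above distance. The matrix $a=(a_{ij})$ is always symmetric and measurable, with
\begin{equation}\label{ell}
\delta|\xi|^2\le a_{ij}\xi_i\xi_j\le\delta^{-1}|\xi|^2 .
\end{equation}
We write $P=\partial_t-a_{ij}D_{ij}$.

Let $1<p<\infty$ and $p'=p/(p-1)$. We denote Lebesgue averages by $\av{g}_Q$. A weight $w$ on $\Omega$ is in $A_p$ if
\[
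[w]_p=\sup\av{w}_Q\av{w^{1-p'}}_Q^{p-1}<\infty,
\]
the supremum being over all $Q=Q_r^+(X)$. Averages with respect to $\mu=w\,dX$ are denoted by $(g)_Q$. The space $W^{1,2}_{p,w}$ consists of the functions with $u,Du,D^2u,u_t\in L_{p,w}=L_p(\mu)$. For $w=x_1^{\theta-d}$, which is in $A_p$ exactly when $\Theta>0$, we use the subscript $\theta$ in place of $w$.

We call \eqref{eq} \emph{well posed in $W^{1,2}_{p,w}$} if there are a constant $C_0$ and, for each $K\ge0$, a number $\lambda_0>0$ with the following property. Whenever $T\in(-\infty,\infty]$, $|b_i|,|c|\le K$, $\lambda\ge\lambda_0$, and $f\in L_{p,w}(\Omega_T)$, the problem has a unique solution $u\in W^{1,2}_{p,w}(\Omega_T)$, and
\begin{equation}\label{est}
\|u_t\|_{p,w}+\|D^2u\|_{p,w}+\sqrt\lambda\|Du\|_{p,w}+\lambda\|u\|_{p,w}\le C_0\|f\|_{p,w}.
\end{equation}
For power weights, Hardy's inequality then also bounds $\|x_1^{-1}D_1u\|_{p,\theta}$, as in \cite{DKZ}.

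For $Q=Q_r^+(X)$, let $\bar a^1_Q(t)$ be the Lebesgue average of $a(t,\cdot)$ over the spatial base of $Q$, and let $\bar a^2_Q=\av{a}_Q$. For $i=1,2$, put
\[
\osc_i(Q)=\av{|a-\bar a^i_Q|}_Q,\qquad \sigma_i(Q)=\av{|a-\bar a^i_Q|^{d+1}}_Q^{1/(d+1)} .
\]
Thus $i=1$ measures oscillation in $x$, and $i=2$ measures oscillation in $(t,x)$.

\begin{assumption}[$\rho$]\label{A1}
There is $R_0\in(0,1]$ such that $\osc_1(Q_r(X))\le\rho$ for all $X\in\Omega$ and $r\le R_0\min\{x_1,1\}$.
\end{assumption}

\begin{assumption}[$\omega$]\label{A2}
There are $i\in\{1,2\}$ and $K_0\ge0$ such that, for all $Z\in\partial\Omega$ and $0<r<R\le1$,
\[
\int_r^R\sigma_i(Q_\tau^+(Z))^i\,\frac{d\tau}{\tau}\le\omega\log\frac Rr+K_0 .
\]
\end{assumption}

\begin{theorem}\label{main}
Let $1<p<\infty$ and $\omega\ge0$. There are constants $\rho,C_*>0$, depending only on $d,\delta,p$, such that under Assumptions \ref{A1} $(\rho)$ and \ref{A2} $(\omega)$ the problem \eqref{eq} is well posed in $W^{1,2}_{p,\theta}$ for
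\[
d-1+C_*\omega<\theta<d-1+p-C_*\omega .
\]
The constant $C_0$ depends only on $d,\delta,p,\theta,R_0,K_0$, and $\lambda_0$ depends in addition on $K$.
\end{theorem}

For example, suppose that $x_1|Da|$ is bounded and that $a=I$ outside the layers $2^{-k^2}<x_1<2^{1-k^2}$, $k\ge1$. Both assumptions then hold for all $\rho,\omega>0$, so every $\theta\in(d-1,d-1+p)$ is allowed. Such coefficients may oscillate by a fixed amount, in every direction, at arbitrarily small scales.

For the usual classes of coefficients we obtain the following.

\begin{corollary}\label{cor}
There is $c_*=c_*(d,\delta,p)>0$ with the following property. Let $\Theta>0$, $i\in\{1,2\}$, and $R_0>0$. If
\[
\osc_i(Q_r^+(X))\le c_*\Theta^{1/i}\quad\text{for all }X\in\overline\Omega,\ r\le R_0,
\]
then \eqref{eq} is well posed in $W^{1,2}_{p,\theta}$, with $C_0=C_0(d,\delta,p,\theta)$.
\end{corollary}

For coefficients independent of $t$, the corresponding elliptic results follow by the usual reduction, as in \cite[Theorem 2.4]{DKZ}.

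\begin{theorem}\label{sharp}
Let $1<p<\infty$. There are constants $\eta_0,c_0,C>0$, depending only on $d,p$, with the following property. For every $\eta\in(0,\eta_0]$ and every integer $L\ge2$ there is a matrix $a=\operatorname{diag}(a_{11}(t,x_1),1,\dots,1)$ with
\[
|a_{11}-1|\le C\eta\le1/2,\qquad |x_1D_1a_{11}|\le C\eta/\log L,
\]
for which \eqref{eq} is not well posed in $W^{1,2}_{p,\theta}$ whenever $0<\Theta\le c_0\eta^2/\log L$.
\end{theorem}

\begin{remark}
These coefficients satisfy Assumption \ref{A1} for every $\rho>0$. On all cylinders they satisfy $\sigma_1\le C\eta/\log L$ and $\sigma_2\le C\eta$. Taking $\eta=\eta_0$ shows that Theorem \ref{main} and Corollary \ref{cor} are optimal for $i=1$, up to the values of $C_*$ and $c_*$. Taking $L=2$ does the same for $i=2$.

This optimality refers to Lebesgue averages, as used in \cite{Kry07,DK18}. In \cite{DKZ} the oscillation is taken with respect to $x_1^{\theta-d}dx$. A bound $\rho$ for that oscillation implies $\osc_1\le C(d,p)\rho$ on small cylinders. Indeed, the weight is comparable to a constant on Whitney balls, and one can chain these balls for each fixed $t$. So Corollary \ref{cor} gives \cite[Theorem 2.3]{DKZ} with $\rho$ proportional to $\Theta$, and Theorem \ref{sharp} shows that $\rho$ there cannot be independent of $\theta$.
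\end{remark}

We now turn to arbitrary measurable coefficients. Let $L_c^\infty$ be the set of bounded functions on $\Omega$ with bounded support. Take smooth matrices $a^n$ with bounded derivatives, satisfying \eqref{ell}, such that $a^n\to a$ a.e. Let $P^n$ be the corresponding operators. For $f\in L_c^\infty$, let $\sG^nf$ be the bounded solution of the Neumann problem for $P^nu=f$ that vanishes in the remote past.

By the Aleksandrov--Krylov and Krylov--Safonov estimates, along a subsequence $\sG^nf$ converges locally uniformly, for every $f\in L_c^\infty$, to
\[
\sG f(X)=\int_\Omega G(X,Y)f(Y)\,dY .
\]
Here $G\ge0$, and $G(X,Y)=0$ for $s>t$. We call any such $G$ a \emph{Green function} of $P$. This is the construction of good solutions in \cite{CEF}; such limits need not be unique, cf.\ \cite{Nad}. Put
\[
R_\lambda f(X)=\int_\Omega e^{-\lambda(t-s)}G(X,Y)f(Y)\,dY .
\]
Let $\cL_r(Y)$ be the set of affine functions of $x$, which are required to be independent of $x_1$ if $y_1<r$.

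\begin{theorem}\label{criterion}
Let $a$ satisfy only \eqref{ell}, let $G$ be a Green function of $P$, and let $w\in A_p$. The following are equivalent.

(i) The problem \eqref{eq} is well posed in $W^{1,2}_{p,w}$, and its solution is $R_\lambda f$ when $b_i=c=0$, $T=\infty$, $\lambda\ge\lambda_0$, and $f\in L_c^\infty$.

(ii) There are $N,R>0$ such that the following two conditions hold for all $Y\in\overline\Omega$ and $r\le R$.
\begin{itemize}
\item[(G)] If $X\in\overline\Omega\setminus Q_{2r}(Y)$, then $k=G(X,\cdot)/w$ satisfies
\[
(k^{p'})^{1/p'}_{Q_r^+(Y)}\le N(k)_{Q_{2r}^+(Y)} .
\]
\item[(H)] If $f\in L_c^\infty$ vanishes in $Q_{2r}^+(Y)$, then $h=\sG f$ belongs to $W^{1,2}_{p,w}(Q_r^+(Y))$, satisfies there $Ph=0$ and the Neumann condition, and
\[
(|D^2h|^p)^{1/p}_{Q_r^+(Y)}\le Nr^{-2}\sup_{Q_{2r}^+(Y)}|h-\ell|\quad\text{for all }\ell\in\cL_{2r}(Y).
\]
\end{itemize}
Under (ii), $C_0$ depends only on $d,\delta,p,[w]_p,N$, and $\lambda_0$ depends in addition on $R$ and $K$.
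\end{theorem}

\begin{remark}
Suppose that $p>d+1$ and $w\in A_{p/(d+1)}$. Then (G) always holds, by \eqref{ABP} and Lemma \ref{transfer} below. By Step 2 of the proof, $R_\lambda$ is bounded on $L_{p,w}$, so the second clause of (i) follows from the first by density. In this case well-posedness is equivalent to (H) alone. For other weights we do not know whether well-posedness by itself implies (ii) for some Green function.
\end{remark}

\section{Equations with measurable coefficients}

Fix $a^n$ and $G$ as above. Let $D$ be relatively open in $\overline\Omega$. We call $h$ a \emph{limit solution} of $Ph=f$ in $D$ if it is a locally uniform limit of functions $h^n\in W^{1,2}_{d+1,\mathrm{loc}}(D)$ that satisfy the Neumann condition and $P^nh^n\to f$ in $L_{d+1,\mathrm{loc}}(D)$. This linear class contains the potentials $\sG f$ and all $W^{1,2}_{d+1,\mathrm{loc}}$ solutions of the Neumann problem.

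A \emph{supersolution} is a continuous viscosity solution of $v_t-\mathcal M^-(D^2v)\ge0$, where $\mathcal M^-$ is Pucci's minimal operator for \eqref{ell}. The even extension of $\sG f$ is a supersolution if $f\ge0$. So is its minimum with a constant.

By even reflection and passage to the limit, the classical results for measurable coefficients give the following facts, with $C$ and $\alpha,\beta\in(0,1)$ depending only on $d,\delta$. See \cite{IS,Lie} for (F1)--(F3), and \cite{Wang,Dan} for the $W^{2,\varepsilon}$ estimate (F4).

\smallskip
(F1) Limit solutions obey the maximum principle, and
\begin{equation}\label{ABP}
\sup\sG(|f|1_{Q_r^+})\le Cr^2\av{|f|^{d+1}}_{Q_r^+}^{1/(d+1)} .
\end{equation}
Hence $u=\sG Pu$ for compactly supported $u\in W^{1,2}_{d+1}$ with the Neumann condition. The barriers $e^{\xi\cdot x+|\xi|^2t/\delta}$ give, for every $m\ge0$ and $\lambda>0$,
\begin{equation}\label{mom}
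\int_\Omega e^{-\lambda(t-s)}(1+\sqrt\lambda|X-Y|)^mG(X,Y)\,dY\le C(m)/\lambda .
\end{equation}

(F2) A limit solution of $Ph=0$ in $Q_{2r}^+$ satisfies
\[
\sup_{Q_r^+}|h|+r^\alpha[h]_{C^\alpha(Q_r^+)}\le C\av{|h|^\beta}_{Q_{2r}^+}^{1/\beta}.
\]

(F3) A nonnegative supersolution in $\overline{Q_{2r}(Y)}$ satisfies
\[
\av{v^\beta}^{1/\beta}_{Q_r(Y)}\le Cv(s+4r^2,y).
\]

(F4) Let $v$ be a supersolution in $Q_4$ with $|v|\le1$, and let $A>0$. For every $X\in Q_1$ outside a set of measure at most $CA^{-\beta}$, there is an affine function $\ell$ of $x$ such that $\ell(X)=v(X)$ and $v(Z)\ge\ell(Z)-A|Z-X|^2$ for all $Z$ near $X$ and not later than $X$.

\smallskip
All cutoff functions below satisfy the Neumann condition. This is arranged by replacing $\zeta$ with $1-(1-\zeta)(1-\zeta^*)$, where $\zeta^*$ is the reflection of $\zeta$.

\begin{lemma}\label{transfer}
If $0\le f\in L_c^\infty$ vanishes outside $Q_r^+(Y)$, then
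\[
\sG f(X)\le Cr^{-2}\av{\sG f}_{Q_{2r}^+(Y)}\,\sG1_{Q_{2r}^+(Y)}(X),\qquad X\in\overline\Omega\setminus Q_{2r}(Y).
\]
\end{lemma}

\begin{proof}
By (F2), $\sG f\le C\av{\sG f}_{Q_{2r}^+}$ on $\overline\Omega\cap\partial Q_{3r/2}$. Let $\zeta$ be a cutoff function supported in $Q_{2r}$ and equal to $1$ on $Q_{3r/2}$. Then $\zeta=\sG P\zeta\le Cr^{-2}\sG1_{Q_{2r}^+}$. So the inequality holds on $\overline\Omega\cap\partial Q_{3r/2}$, and it extends to the exterior by the maximum principle.
\end{proof}

We recall three more tools. First, the parabolic Poincar\'e inequality says that if $u\in W^{1,2}_1(Q^+_{2r}(Y))$ satisfies the Neumann condition, then for some $\ell\in\cL_r(Y)$,
\begin{equation}\label{poin}
\av{|u-\ell|}_{Q_r^+(Y)}\le Cr^2\av{|u_t|+|D^2u|}_{Q_{2r}^+(Y)} .
\end{equation}

Second, if $w\in A_p$, then $\mu$ is doubling and the uncentered maximal operator $M$ is bounded on $L_{p,w}$. Moreover, for some $q\in(1,p)$ and $\vartheta>0$,
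\begin{equation}\label{Ap}
\av{|g|}_Q\le C(|g|^q)_Q^{1/q},\qquad \mu(E)\le C(|E|/|Q|)^\vartheta\mu(Q)\quad(E\subset Q).
\end{equation}

Third, we use Gehring's lemma for doubling measures \cite[Chapter 3]{BB}. Let $1\le q_0<q_1$ and $m>1$. Suppose that $(g^{q_1})^{1/q_1}_{Q^+_\tau(X)}\le N(g^{q_0})^{1/q_0}_{Q^+_{m\tau}(X)}<\infty$ whenever $Q_{2m\tau}(X)\subset Q_{2r}(Y)$. Then $(g^{q_2})^{1/q_2}_{Q_r^+(Y)}\le C(g^{q_1})^{1/q_1}_{Q^+_{3r/2}(Y)}$ for some $q_2>q_1$. The constants $q_2$ and $C$ depend only on $q_0,q_1,m,N$, and the doubling constant.

\begin{proof}[Proof of Theorem \ref{criterion}]
Assume (i), and let $\lambda=r^{-2}\ge\lambda_0$. If $0\le f\in L_c^\infty$ vanishes outside $Q_r^+(Y)$, then $\sG f\le CR_\lambda f$ on $Q_{2r}^+(Y)$. By \eqref{Ap} and \eqref{est},
\[
\av{\sG f}_{Q_{2r}^+}\le Cr^2(f^p)^{1/p}_{Q_r^+}.
\]
Lemma \ref{transfer} now gives $\int kf\,d\mu\le C(f^p)^{1/p}_{Q_r^+}\int_{Q_{2r}^+}k\,d\mu$. This is (G), by duality. Next, $e^{-\lambda t}\sG f=R_\lambda(e^{-\lambda t}f)$ is a $W^{1,2}_{p,w}$ solution for every $f\in L_c^\infty$. The standard localization of \eqref{est} by a sequence of cutoff functions, applied to $h-\ell$, gives (H).

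Now assume (ii). By scaling, let $R=4$.

\emph{Step 1: self-improvement.} There are $1<p_0<p<p_1$ such that, for $r\le4$, $X\notin Q_{2r}(Y)$, and all $f$,
\begin{equation}\label{G+}
\sG(|f|1_{Q_r^+(Y)})(X)\le C(|f|^{p_0})^{1/p_0}_{Q_r^+(Y)}\,\sG1_{Q_{2r}^+(Y)}(X),
\end{equation}
and such that, for $h,\ell$ as in (H) and $H=|h_t|+|D^2h|$,
\begin{equation}\label{H+}
(H^{p_1})^{1/p_1}_{Q_r^+(Y)}\le Cr^{-2}\sup_{Q_{2r}^+(Y)}|h-\ell| .
\end{equation}
Indeed, \eqref{G+} follows from (G), Gehring's lemma, a covering argument, and H\"older's inequality. For \eqref{H+}, note that $H\le C|D^2h|$. If $f=0$ in $Q_{16\tau}^+$, then (H), (F2), \eqref{poin}, and \eqref{Ap} give
\[
(H^p)^{1/p}_{Q_\tau^+}\le C\av{H}_{Q_{8\tau}^+}\le C(H^q)^{1/q}_{Q_{8\tau}^+}.
\]
We apply Gehring's lemma, and then (H) on a finite cover of $Q^+_{3r/2}(Y)$.

\emph{Step 2: the resolvent.} Let $F_0=(M_\mu|f|^{p_0})^{1/p_0}$, where $M_\mu$ is the uncentered maximal operator for $\mu$. Fix $X$ and $\lambda\ge1$. Cover $\overline\Omega\setminus\{X\}$ by Whitney cylinders $Q_{r_j}(Y_j)$ with $r_j=\min\{|X-Y_j|/4,\lambda^{-1/2}\}$, whose doubles have bounded overlap. By doubling,
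\[
(|f|^{p_0})^{1/p_0}_{Q^+_{r_j}(Y_j)}\le C(1+\sqrt\lambda|X-Y_j|)^mF_0(X)
\]
for some $m$. Both $e^{-\lambda(t-s)}$ and $1+\sqrt\lambda|X-Y|$ are comparable to constants on $Q_{2r_j}(Y_j)$. Summing \eqref{G+} and using \eqref{mom}, we obtain $\lambda R_\lambda|f|\le CF_0$. Hence
\begin{equation}\label{res}
\lambda\|R_\lambda f\|_{p,w}\le C\|f\|_{p,w},\qquad\lambda\ge1 .
\end{equation}

\emph{Step 3: second derivatives.} Let $u\in C_0^\infty(\bR^{d+1})$ be even in $x_1$. Put $f=Pu$, $U=|u_t|+|D^2u|$, and $F=F_0+Mu$. For $\Lambda>0$, $A$ large, and $\varepsilon\in(0,1)$, consider
\[
E=\{U>A\Lambda,\ F\le\varepsilon\Lambda\}\subset O=\{MU>\Lambda\}.
\]
Cover $O$ with bounded overlap by Whitney cylinders $Q=Q_r^+(Y)\subset O$, where $r=\min\{1,\operatorname{dist}(Y,\overline\Omega\setminus O)/4\}$. Fix one that meets $E$. There is $\ell\in\cL_{4r}(Y)$ with
\[
\av{|u-\ell|}_{Q_{4r}^+}\le Cr^2\Lambda .
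\]
If $r<1$, this follows from \eqref{poin}, because $Q_{8r}(Y)$ meets $\overline\Omega\setminus O$. If $r=1$, we take $\ell=0$ and use the bound on $Mu$.

Write $u=v_+-v_-+h$, where $v_\pm=\sG(f_\pm1_{Q_{4r}^+})$ and $h=\sG(f1_{\Omega\setminus Q_{4r}})$. By \eqref{G+}, $v_\pm(s+64r^2,y)\le C\varepsilon r^2\Lambda$. So (F3) gives
\begin{equation}\label{vsmall}
\av{v_\pm^\beta}^{1/\beta}_{Q_{4r}^+}\le C\varepsilon r^2\Lambda .
\end{equation}
By (F2), $|h-\ell|\le Cr^2\Lambda$ in $Q_{2r}^+$. Then \eqref{H+} yields $(H^{p_1})_Q\le C\Lambda^{p_1}$.

Apply (F4) to $\min\{v_\pm,\sqrt\varepsilon\,r^2\Lambda\}$, and use \eqref{vsmall} to bound the set where the truncation is active. For every $X\in Q$ outside a set of Lebesgue measure at most $C\varepsilon^{\beta/2}|Q|$, we get affine functions $\ell_\pm$ such that
\[
\ell_\pm(X)=v_\pm(X),\qquad v_\pm(Z)\ge\ell_\pm(Z)-\Lambda|Z-X|^2
\]
for $Z$ near $X$ and not later than $X$. Let $X_\tau=(t-4\tau^2,x)$ with $\tau$ small. The function $v_\pm-\ell_\pm+9\Lambda\tau^2$ is a nonnegative supersolution in $\overline{Q_{2\tau}(X_\tau)}$. By (F3),
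\[
\av{|v_\pm-\ell_\pm|^\beta}^{1/\beta}_{Q_\tau(X_\tau)}\le C\Lambda\tau^2 .
\]
If $X$ is also a Lebesgue point of $H$, then Taylor's formula for $u$ and \eqref{poin} for $h$ give
\[
U(X)\le C\limsup_{\tau\to0}\tau^{-2}\inf_{\ell'}\av{|u-\ell'|^\beta}^{1/\beta}_{Q_\tau(X_\tau)}\le C(\Lambda+H(X)),
\]
where $\ell'$ runs over the affine functions of $x$. By Chebyshev's inequality and \eqref{Ap}, for large $A$,
\[
\mu(E\cap Q)\le C(A^{-p_1}+\varepsilon^{\beta\vartheta/2})\mu(Q).
\]
Summing over $Q$ and integrating against $\Lambda^{p-1}d\Lambda$, we get
\[
\|U\|_{p,w}^p\le CA^p(A^{-p_1}+\varepsilon^{\beta\vartheta/2})\|MU\|^p_{p,w}+C(A,\varepsilon)\|F\|^p_{p,w}.
\]
Choose $A$ large and then $\varepsilon$ small. This gives
\begin{equation}\label{top}
\|U\|_{p,w}\le C\|Pu\|_{p,w}+C\|u\|_{p,w}.
\end{equation}

We have $u=R_\lambda(P+\lambda)u$. Combine \eqref{res} and \eqref{top} with the interpolation inequality $\sqrt\lambda|Du|\le C(MU+\lambda Mu)$. This proves \eqref{est} for $b_i=c=0$, $T=\infty$, and $\lambda\ge1$. By density, both \eqref{est} and the identity $u=R_\lambda(P+\lambda)u$ hold for every $u\in W^{1,2}_{p,w}(\Omega)$ with the Neumann condition.

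\emph{Step 4: solvability.} The range of $P+\lambda$ is closed. To see that it is all of $L_{p,w}$, it suffices to approximate $e^{-\lambda t}1_I(t)\psi(x)$, where $I$ is a bounded interval and $\psi\in C_0^\infty(\bR^d)$ is even in $x_1$.

Divide $I$ into intervals $I_j=(t_j,t_j+\tau)$ with $\tau\le1$. Let $\chi_j(t)$ increase linearly from $0$ to $1$ on $[t_j-2\tau,t_j-\tau]$ and be constant on either side. Put $h_j=\sG(\chi_j'\psi)$. Then $\chi_j\psi=h_j+\sG(\chi_jP\psi)$. Hence $|h_j-\psi|\le CR_{1/\tau}(1_{I'}|P\psi|)$ for $t\in I_j$, where $I'$ is a fixed bounded interval. By \eqref{res}, $\sum_j1_{I_j}h_j\to1_I\psi$ in $L_{p,w}$ as $\tau\to0$.

By \eqref{mom}, $e^{-\lambda t}h_j$ decays faster than any power of $|X|$, while $\mu$ grows at most polynomially. Thus (H) shows that
\[
u_j=e^{-\lambda t}h_j\int_{-\infty}^t1_{I_j}(s)\,ds
\]
belongs to $W^{1,2}_{p,w}(\Omega)$, satisfies the Neumann condition, and solves $(P+\lambda)u_j=e^{-\lambda t}1_{I_j}h_j$. Therefore $P+\lambda$ is onto, with inverse $R_\lambda$.

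For finite $T$, a solution is given by $R_\lambda(f1_{t<T})$. Any solution $u$ coincides with it. To see this, apply $\chi u=R_\lambda(P+\lambda)(\chi u)$ with cutoff functions $\chi(t)$ vanishing near $T$, and recall that $G(X,Y)=0$ for $s>t$. Finally, for large $\lambda$ the lower-order terms are a small perturbation, by \eqref{est}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We fix any Green function $G$ and verify (G) and (H). In this section, $h$ denotes a limit solution of $Ph=0$ in the cylinder under consideration. We write $g=G(X_0,\cdot)$, with $X_0$ outside that cylinder. By (F1),
\begin{equation}\label{adj}
\int_\Omega g\,Pu\,dX=0
\end{equation}
for all $u\in W^{1,2}_{d+1}$ that satisfy the Neumann condition and have compact support in the cylinder (flat part included).

We begin with two consequences of known results.

\begin{lemma}\label{interior}
There is $\rho=\rho(d,\delta,p)>0$ such that the following holds under Assumption \ref{A1} $(\rho)$. If $4r\le\min\{y_1,1\}$, then $h$ is a strong solution in $Q_{2r}=Q_{2r}(Y)$, and
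\[
\av{|D^2h|^p+|Dh/r|^p}^{1/p}_{Q_r}\le Cr^{-2}\sup_{Q_{2r}}|h|,\qquad \av{g^{p'}}^{1/p'}_{Q_r}\le C\av{g}_{Q_{2r}},
\]
where $C=C(d,\delta,p,R_0)$.
\end{lemma}

\begin{proof}
Replace $a$ by $\zeta a+(1-\zeta)I$, where $\zeta=1$ on $Q_{2r}$ and $\zeta=0$ outside $Q_{3r}$. The new matrix has $\osc_1\le C\rho$ at all scales below a fixed multiple of $\rho R_0r$. For small $\rho$, Krylov's theorem \cite{Kry07} gives unique solvability and \eqref{est} in the unweighted spaces on $\bR^{d+1}$, with the exponents $p$ and $q=p+d+2$. In particular, Dirichlet problems in subcylinders with continuous data have solutions in $W^{1,2}_{q,\mathrm{loc}}$. By the maximum principle, $h$ is such a solution. The first inequality is then the usual local estimate.

For bounded $f$ supported in $Q_r$, let $v$ solve the extended equation with right-hand side $f$ and vanish in the past. Then $\av{|v|^p}^{1/p}_{Q_{2r}}\le Cr^2\av{|f|^p}^{1/p}_{Q_r}$. By (F2) and the local $W^{1,2}_q$ estimate, the same bound holds pointwise for $|v|+r|Dv|$ on $Q_{5r/3}\setminus Q_{4r/3}$. Apply \eqref{adj} to $v$ multiplied by a cutoff function for these two cylinders. We get $|\av{gf}_{Q_r}|\le C\av g_{Q_{2r}}\av{|f|^p}^{1/p}_{Q_r}$, and duality finishes the proof.
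\end{proof}

\begin{lemma}\label{frozen}
Let $\bar a=\bar a(t)$ satisfy \eqref{ell}, and let $\bar P$ be the corresponding operator.

(i) If $\bar P\psi=\varphi$ in $Q_2^+(0)$ with the Neumann condition, then
\[
\|D^2\psi\|_{C^{1/2}(Q_1^+(0))}\le C\sup_{Q_2^+(0)}(|\psi|+|\varphi|+|D\varphi|).
\]

(ii) For smooth compactly supported $u$, we have $\int_\Omega\bar Pu=\int_{\partial\Omega}\bar a_{11}D_1u$.

(iii) The Green function $\bar G(X,Y)$ of $\bar P$ is H\"older continuous in $Y$ on $\{|X-Y|\ge\tau\}$, with exponent depending only on $d,\delta$ and norm depending only on $d,\delta,\tau$.
\end{lemma}

\begin{proof}
The functions $D_j\psi$ solve $\bar PD_j\psi=D_j\varphi$, with the Dirichlet condition for $j=1$ and the Neumann condition for $j\ge2$. Both problems have $W^{1,2}_q$ estimates for all $q\in(1,\infty)$, by reflection and \cite{Dong12}. Sobolev embedding gives (i). Part (ii) is integration by parts.

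After even reflection, the mixed terms in $\bar a_{ij}D_{ij}u$ are $D_j(2\bar a_{1j}\operatorname{sgn}(x_1)D_1u)$, $j\ge2$. So the reflected operator is in divergence form. Part (iii) follows from the Gaussian upper bound and the H\"older estimate for such operators \cite{Aro}.
\end{proof}

Fix $i\in\{1,2\}$. For a boundary cylinder $Q=Q_r^+(Z)$, write $\bar a_Q=\bar a_Q^i$ and
\[
\varepsilon(Q)=r^{-2}\sup\sG(|a-\bar a_Q|1_Q)+\av{|a-\bar a_Q|}_Q .
\]
By \eqref{ABP}, $\varepsilon(Q)\le C\sigma_i(Q)\le C$. To each of $h$ and $g$ we attach a size $m(Q)$ and an excess $E(Q)$.

For $h$, let $\cP(Q)$ be the space of functions
\[
\pi=\ell(x')+\tfrac12S_{jk}x_jx_k+\int_0^t(\bar a_Q)_{jk}(s)S_{jk}\,ds,
\]
where $\ell$ is affine and $S$ is a constant symmetric matrix with $S_{1j}=0$ for $j\ge2$. Set
\[
E(Q)=r^{-2}\min_{\pi\in\cP(Q)}\sup_Q|h-\pi|,\qquad m(Q)=|D^2\pi|\ \text{ for a minimizer }\pi .
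\]

For $g$, let $\cT(Q)$ be the set of functions on $\Omega$ that vanish outside $Q_{r/2}(Z)$, are Lipschitz in $x$, and satisfy $|\varphi|+r|D\varphi|\le r^{-d-2}$. No regularity in $t$ is required. Set
\[
E(Q)=\min_{m\ge0}\sup_{\varphi\in\cT(Q)}\Big|\int_\Omega(g-m)\varphi\Big|,
\]
and let $m(Q)$ be a minimizer. In both cases we choose the minimizers measurably in $Z$.

Since $g\ge0$, testing with a cutoff function and then applying Lemma \ref{transfer} gives
\begin{equation}\label{gav}
\av{g}_{Q_{r/4}^+(Z)}\le C(m+E),\qquad \av{g|a-\bar a_Q|}_{Q_{r/8}^+(Z)}\le C\varepsilon(m+E),
\end{equation}
where $m,E,\varepsilon$ are evaluated at $Q$.

\begin{lemma}\label{step}
There are $\kappa\in(0,1/200)$ and $C$, depending only on $d,\delta$, with the following property. Let $Q=Q_r^+(Z)$ and $Q'=Q^+_{\kappa r}(Z')$ be boundary cylinders with $|Z-Z'|\le r/100$. Then, for both $h$ and $g$,
\begin{equation}\label{rec}
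E(Q')\le\tfrac12E+C\varepsilon(m+E),\qquad m(Q')\le m+C(E+\varepsilon m),
\end{equation}
where $m,E,\varepsilon$ are evaluated at $Q$.
\end{lemma}

\begin{proof}
We may take $r=1$ and $Z=0$. Let $\bar P$ be the operator with coefficients $\bar a=\bar a_Q$.

\emph{Case 1: the function $h$.} Let $\pi$ be the minimizer, $S=D^2\pi$, and
\[
e=h-\pi-\sG\big((a-\bar a)_{jk}S_{jk}1_Q\big).
\]
The potential is at most $\varepsilon m$ in absolute value. Thus $e$ is a limit solution of $Pe=0$ in $Q$, and $|e|\le A:=E+\varepsilon m$.

Let $\bar e$ solve the evenly reflected equation $\bar P\bar e=0$ in $Q_{1/2}$, with $\bar e=e$ on the parabolic boundary. By (F2) and the boundary H\"older estimate, $|e-\bar e|\le CA\tau^{\alpha'}$ on the parabolic boundary of $Q_{1/2-\tau}$, for some $\alpha'=\alpha'(d,\delta)>0$ and all $\tau\in(0,1/4)$. In $Q^+_{1/2-\tau}$ we have
\[
P(e-\bar e)=(a-\bar a)_{jk}D_{jk}\bar e,\qquad|D^2\bar e|\le CA\tau^{-2}.
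\]
By the maximum principle, $|e-\bar e|\le CA(\tau^{\alpha'}+\varepsilon\tau^{-2})$ there.

At $Z'$ we have $D_1\bar e=0$ and $D_{1j}\bar e=0$ for $j\ge2$. So there is $\bar\pi\in\cP(Q)$ with the same value, spatial gradient, and Hessian as $\bar e$ at $Z'$. By Lemma \ref{frozen} (i) and the equation $\bar P(\bar e-\bar\pi)=0$, we have $|D^2\bar\pi|\le CA$ and $|\bar e-\bar\pi|\le CA\kappa^{5/2}$ on $Q'$.

Replace $\bar a_Q$ by $\bar a_{Q'}$ in $\pi+\bar\pi$. This produces $\pi'\in\cP(Q')$ with the same Hessian, which differs from $\pi+\bar\pi$ on $Q'$ by at most $C(\kappa)\varepsilon(m+A)$. Altogether,
\[
\kappa^{-2}\sup_{Q'}|h-\pi'|\le C(\kappa^{1/2}+\kappa^{-2}\tau^{\alpha'})E+C(\kappa,\tau)\varepsilon(m+E).
\]
Choosing $\kappa$ small and then $\tau$ small gives the first inequality in \eqref{rec}. The Hessian of a minimizer for $Q'$ differs from $D^2\pi'$ by at most $C\kappa^{-2}\sup_{Q'}|h-\pi'|$. This gives the second.

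\emph{Case 2: the function $g$.} Fix a nonnegative $\varphi_*\in C(d)\cT(Q')$ with integral one, and put $m'=\int g\varphi_*$. Then $|m'-m|\le C(\kappa)E$. Given $\varphi\in\cT(Q')$, let $\varphi_0=\varphi-\varphi_*\int\varphi$. Then $\int\varphi_0=0$ and $\int(g-m')\varphi=\int g\varphi_0$.

Let $\psi$ be the Green potential of $\varphi_0$ for $\bar P$. By Lemma \ref{frozen} (iii), $|\psi|\le C\kappa^{\alpha'}$ outside $Q_{1/50}$, after decreasing $\alpha'$ if necessary. By Lemma \ref{frozen} (i), the quantity $|\psi|+|D\psi|+|D^2\psi|$ is at most $C\kappa^{\alpha'}$ outside $Q_{1/20}$, and at most $C(\kappa)$ everywhere.

Let $\zeta$ be a cutoff function supported in $Q_{1/8}$ and equal to $1$ on $Q_{1/16}$. Then $\varphi_1=\bar P(\zeta\psi)-\varphi_0$ belongs to $C\kappa^{\alpha'}\cT(Q)$. It has integral zero by Lemma \ref{frozen} (ii). From \eqref{adj},
\[
\int g\varphi_0=-\int(g-m)\varphi_1+\int g\,(a-\bar a)_{jk}D_{jk}(\zeta\psi).
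\]
By \eqref{gav},
\[
\sup_{\varphi\in\cT(Q')}\Big|\int(g-m')\varphi\Big|\le C\kappa^{\alpha'}E+C(\kappa)\varepsilon(m+E).
\]
For small $\kappa$ this is the first inequality in \eqref{rec}. The second follows from $|m(Q')-m'|\le CE(Q')$.
\end{proof}

We now iterate Lemma \ref{step}. Write $\Delta_r=Q_r(0)\cap\partial\Omega$.

\begin{lemma}\label{growth}
Suppose that Assumption \ref{A2} $(\omega)$ holds with the index $i$. Alternatively, suppose that $i=1$ and $\varepsilon(Q)\le\omega$ for all boundary cylinders of radius at most one, and put $K_0=0$.

Let $r\le1/4$ and $r_k=\kappa^kr$. Consider $h$ or $g$ in $Q_{4r}^+(0)$, and let $B=r^{-2}\sup_{Q_{4r}^+}|h|$ or $B=\av g_{Q_{4r}^+}$, respectively. Then, for $q\ge1$ and $k\ge0$,
\begin{equation}\label{layer}
\frac1{|\Delta_r|}\int_{\Delta_r}\big((m+E)(Q_{r_k}^+(Z))\big)^q\,dZ\le C_1e^{C_2\omega k}B^q,
\end{equation}
where $C_1=C_1(d,\delta,q,K_0)$ and $C_2=C_2(d,\delta,q)$.
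\end{lemma}

\begin{proof}
Let $Z_0$ be uniformly distributed on $\Delta_{2r}$, and let $Z_{k+1}=Z_k+\xi_k$. Here $\xi_k$ is uniformly distributed on $\Delta_{r_k/100}$, and all these variables are independent. The density of $Z_k$ on $\Delta_r$ equals $1/|\Delta_{2r}|$. Put $Q^k=Q_{r_k}^+(Z_k)$, $m_k=m(Q^k)$, and $E_k=E(Q^k)$. It suffices to bound $\bE(m_k+E_k)^q$. Note that $m_0+E_0\le CB$.

Let $s_k=\sigma_i(Q^k)$, or $s_k=\varepsilon(Q^k)$ under the alternative hypothesis. Along every path,
\begin{equation}\label{sum}
\sum_{j<k}s_j^i\le C(\omega k+K_0).
\end{equation}
This is clear under the alternative hypothesis. Otherwise, for $j<k$ and $2r_j\le\tau\le4r_j$ we have $Q^j\subset Q_\tau^+(Z_k)$. Hence $s_j\le C\sigma_i(Q_\tau^+(Z_k))$, and Assumption \ref{A2} applies.

\emph{Case 1: $i=1$.} For a large constant $A=A(d,\delta)$, \eqref{rec} gives
\[
m_{k+1}+AE_{k+1}\le(1+Cs_k)(m_k+AE_k).
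\]
The claim follows from \eqref{sum}.

\emph{Case 2: $i=2$.} Now the matrices $\bar a_Q$ are constant. We define a distribution $\nu$ on $\Delta_{4r}$. For $h$, it is the vector $(\partial_t,D^2_{x'})(h|_{\partial\Omega})$. For $g$, we set $\nu(\phi)=\int_\Omega g\,Pu$, where $u$ is smooth, has compact support in $Q_{4r}$, and satisfies $D_1u=\phi$ on $\partial\Omega$. By \eqref{adj}, this does not depend on the choice of $u$.

Let $\phi_k$ be the density of $\sum_{j\ge k}\xi_j$. It is supported in $\Delta_{r_k/50}$. It is smooth, because its Fourier transform is an infinite product of factors bounded by one and having power decay. All the $\phi_k$ are parabolic dilates of one function, and $\phi_k=\bE\,\phi_{k+1}(\cdot-\xi_k)$. Therefore
\[
F_k=\nu(\phi_k(\cdot-Z_k))
\]
is a martingale.

Put $e_k=E_k+s_km_k$. We claim that there is a vector $V_k$ with $C^{-1}m_k\le|V_k|\le Cm_k$ and
\begin{equation}\label{close}
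|F_k-V_k|+|F_{k+1}-V_k|\le Ce_k .
\end{equation}
For $h$, take $V_k=(\pi_t,D^2_{x'}\pi)$, where $\pi$ is the minimizer for $Q^k$. This vector is constant. It determines $D^2\pi$, because $\bar a_{11}\ge\delta$ and $D_{1j}\pi=0$ for $j\ge2$. Moving the derivatives of $h-\pi$ onto the test function gives \eqref{close}.

For $g$, take $V_k=\bar a_{11}m_k$, where $\bar a=\bar a_{Q^k}$. Let $\phi$ be either $\phi_k(\cdot-Z_k)$ or $\phi_{k+1}(\cdot-Z_{k+1})$. Choose $u=x_1\zeta(x_1/r_k)\phi$ supported in $Q_{r_k/8}(Z_k)$, with $\zeta(0)=1$. By Lemma \ref{frozen} (ii),
\[
\nu(\phi)=\bar a_{11}m_k+\int(g-m_k)\bar Pu-\int g\,(a-\bar a)_{jl}D_{jl}u .
\]
Since $\bar Pu\in C\cT(Q^k)$, \eqref{close} follows from \eqref{gav}.

From \eqref{close}, \eqref{rec}, and $s_{k+1}\le Cs_k$, we obtain, with $C_3\ge1$,
\[
|F_{k+1}-F_k|\le C_3e_k,\qquad e_{k+1}\le\tfrac12e_k+Cs_k(|F_k|+e_k).
\]
Let $A=2C_3^2(1+q)$ and $S_k=|F_k|^2+Ae_k^2$. Then $S_k$ is comparable to $(m_k+E_k)^2$, and
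\[
S_{k+1}-S_k\le2F_k\cdot(F_{k+1}-F_k)-qC_3^2e_k^2+CAs_k^2S_k .
\]
If $S_k=0$, then $S_{k+1}=0$. Otherwise we use $x^{q/2}\le\exp(q(x-1)/2)$ with $x=S_{k+1}/S_k$. Given $Z_0,\dots,Z_k$, the variable $qF_k\cdot(F_{k+1}-F_k)/S_k$ has mean zero and is bounded by $qC_3e_kS_k^{-1/2}$. By Hoeffding's lemma, its exponential has conditional mean at most $\exp(q^2C_3^2e_k^2/(2S_k))$. This factor is cancelled by the negative term above. Hence
\[
\bE\big(S_{k+1}^{q/2}\mid Z_0,\dots,Z_k\big)\le\exp(CAqs_k^2)\,S_k^{q/2}.
\]
So $S_k^{q/2}\exp(-CAq\sum_{j<k}s_j^2)$ is a supermartingale, and \eqref{sum} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\gamma=\theta-d$ and $w=x_1^\gamma$. By a covering argument, it suffices to verify the inequalities in (G) and (H) for two kinds of pairs of cylinders. The first kind are the interior pairs of Lemma \ref{interior}. There $w$ is comparable to a constant, so that lemma applies. The second kind are the pairs $Q^+_{r/16}(Z)\subset Q^+_{4r}(Z)$ with $Z\in\partial\Omega$ and $r\le1/4$. We may take $Z=0$. Note that the function $\sG f-\ell$ in (H) is a limit solution; we call it $h$.

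Consider the layers
\[
L_k=Q_{r/16}^+(0)\cap\{r_{k+1}/16\le x_1<r_k/16\},\qquad k\ge0 .
\]
On a boundary cylinder $Q=Q_{r_k}^+(Z')$, the function $h$ differs from an affine function of $x'$ by at most $Cr_k^2(m+E)(Q)$. We apply Lemma \ref{interior} on a finite cover of $Q_{r_k/8}(Z')\cap\{x_1\ge r_{k+1}/16\}$, using \eqref{gav} in the case of $g$. We then average over $Z'\in\Delta_r$ and use \eqref{layer}. This gives
\[
\av{|D^2h|^p+|D_1h/x_1|^p}_{L_k}\le Ce^{C_2\omega k}B^p,\qquad\av{g^{p'}}_{L_k}\le Ce^{C_2\omega k}B^{p'},
\]
where $B$ is as in Lemma \ref{growth} and $C_2=C_2(d,\delta,p)$. Therefore
\begin{align*}
\int_{Q_{r/16}^+}\big(|D^2h|^p+|D_1h/x_1|^p\big)w\,dX&\le Cr^{d+2+\gamma}B^p\sum_{k\ge0}\kappa^{k(1+\gamma)}e^{C_2\omega k},\\
\int_{Q_{r/16}^+}(g/w)^{p'}w\,dX&\le Cr^{d+2+\gamma}(r^{-\gamma}B)^{p'}\sum_{k\ge0}\kappa^{k(1-\frac{\gamma}{p-1})}e^{C_2\omega k}.
\end{align*}
For a suitable $C_*=C_*(d,\delta,p)$, both series are bounded by $C(d,\delta,p,\theta)$ when $\Theta>C_*\omega$.

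The first inequality shows that $h\in W^{1,2}_{p,\theta}(Q^+_{r/16})$. It also shows that $D_1h$ has zero trace, because $\gamma-p<-1$. This proves (H). The second inequality proves (G), since $r^{-\gamma}B$ is comparable to $(g/w)_{Q_{4r}^+}$. It remains to apply Theorem \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By scaling, let $R_0=100$. Write $\rho=c_*\Theta^{1/i}$. Since $\osc_1\le2\osc_2$, Assumption \ref{A1} $(2\rho)$ holds. For $i=2$, the John--Nirenberg inequality gives $\sigma_2\le C\rho$ on cylinders of radius at most one, and Theorem \ref{main} applies.

Let $i=1$. The proof of Theorem \ref{main} uses Assumption \ref{A2} only through Lemma \ref{growth}. So it suffices to prove that $\varepsilon(Q)\le C\rho$ for boundary cylinders $Q$ of radius $r\le1$.

Let $I$ be a time interval of length $2\tau^2$, where $\tau\le2$. Let $B',B''$ be the bases of two cylinders of radius $\tau$ whose centers are at distance at most $n\tau$, $n\ge1$. A chain of overlapping cylinders gives
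\begin{equation}\label{chain}
\frac1{|I||B'||B''|}\int_I\int_{B'}\int_{B''}|a(t,x)-a(t,y)|\,dy\,dx\,dt\le Cn\rho .
\end{equation}

Consider $Q'=Q_\tau^+(Y)$ meeting $Q$, with $\tau\le r$. Put $f=|a-\bar a_Q|1_{Q\cap Q'}$ and $v=\sG f$. We claim that
\begin{equation}\label{L1}
\av v_{Q_{2\tau}^+(Y)}\le C\rho r\tau .
\end{equation}
Set $n=r/\tau$ and rescale so that $\tau=1$. By \eqref{chain}, $\|f\|_1+\|f\|_2^2\le Cn\rho$. For small $\rho$, the unweighted Neumann problem is well posed with the exponents $2$ and $d+1$, by \cite[Theorem 2.3]{DKZ}. Conjugate $P$ by a smooth function that is comparable to $e^{|x-y|}$ and satisfies the Neumann condition. On the strip $\Sigma=\Omega\cap\{|t-s|<4\}$ we obtain
\[
\|e^{|x-y|}(|v|+|Dv|+|D^2v|)\|_{L_2(\Sigma)}\le C(n\rho)^{1/2}.
\]
Let $\bar a=\bar a_{Q_2^+(Y)}$, with corresponding operator $\bar P$. By \eqref{chain} and the boundedness of $a$,
\[
\|e^{-|x-y|}(a-\bar a)\|_{L_2(\Sigma)}\le C\rho^{1/2}.
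\]
Since $\bar Pv=f+(a-\bar a)_{jk}D_{jk}v$, it follows that $\|\bar Pv\|_{L_1(\Sigma)}\le Cn\rho$. Integration in $x$ gives $\frac d{dt}\int v\,dx=\int\bar Pv\,dx$. As $v\ge0$, this proves \eqref{L1}.

By \eqref{L1} and Lemma \ref{transfer}, $v\le C\rho r\tau$ outside $Q_{2\tau}(Y)$. For $X\in\overline Q$, cover $Q\setminus\{X\}$ by cylinders $Q'$ whose doubles do not contain $X$, with boundedly many of each radius $2^{-j}r$, $j\ge0$. Summation gives $\sG(|a-\bar a_Q|1_Q)(X)\le C\rho r^2$. By the maximum principle this holds for all $X$. Hence $\varepsilon(Q)\le C\rho$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

Let $0<\eta\le1/2$, $n_k=L^{4k}$, and
\[
\Pi_k(t)=\prod_{j=1}^k(1+\eta\cos n_jt),\qquad\Pi_0=1 .
\]

\begin{lemma}\label{example}
For $\eta$ below an absolute constant, there is a locally bounded function $u(t,x)$ on $\bR\times[0,\infty)$ with the following properties. It is smooth for $x>0$, with $u_t,u_{xx}>0$. The ratio $A=u_t/u_{xx}$ satisfies
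\[
|A-1|\le C\eta,\qquad|xA_x|\le C\eta/\log L .
\]
For $x\le1$ we have $u_t+u_{xx}+|u_x|/x\le Cx^{-\eta}$. Finally, for each $q\in(1,\infty)$ there is $c(q)>0$ such that
\begin{equation}\label{div}
\int_{2\pi}^{4\pi}\int_0^1u_{xx}^q\,x^{\beta-1}\,dx\,dt=\infty\quad\text{for }0<\beta\le c(q)\eta^2/\log L .
\end{equation}
\end{lemma}

\begin{proof}
Let $d_k=\Pi_k-\Pi_{k-1}=\eta\Pi_{k-1}\cos n_kt$. By the Leibniz rule, $|\Pi_{k-1}^{(j)}|\le(n_k/2)^j\Pi_{k-1}$. Hence $|d_k'|\le2\eta n_k\Pi_{k-1}$. Also,
\[
I_k=\eta\operatorname{Re}\sum_{j\ge0}(-1)^j(\mathrm in_k)^{-j-1}\Pi_{k-1}^{(j)}e^{\mathrm in_kt}
\]
satisfies $I_k'=d_k$ and $|I_k|\le2\eta\Pi_{k-1}/n_k$.

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. With $s=\log(1/x)/\log L$, put $\zeta_k(x)=\chi(s-2k+1)$ and $\xi_k(x)=\chi(s-2k)$. Define
\[
u=t+\frac{x^2}2+\sum_{k\ge1}\Big(\zeta_k(x)I_k(t)+\xi_k(x)\frac{x^2}2d_k(t)\Big).
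\]
For $s\le1$ we have $u_t=u_{xx}=1$. For $2k-1\le s\le2k+1$,
\[
u_t=\Pi_{k-1}+\zeta_kd_k+e_1,\qquad u_{xx}=\Pi_{k-1}+\xi_kd_k+e_2,
\]
where
\[
e_1=\frac{x^2}2\sum_{j\le k}\xi_jd_j',\qquad e_2=\zeta_k''I_k+\Big(2x\xi_k'+\frac{x^2}2\xi_k''\Big)d_k .
\]
We claim that $|e_l|+|x\partial_xe_l|\le C\eta\Pi_{k-1}/\log L$ for $l=1,2$.

We have $x^j(|\zeta_k^{(j)}|+|\xi_k^{(j)}|)\le C/\log L$ for $1\le j\le3$, and $x^2n_k\ge1$ on the support of $\zeta_k'$. This proves the claim for $e_2$. In $e_1$, the terms with $j<k$ are controlled by $x^2n_j\le L^{2-4(k-j)}$ and $\Pi_{j-1}\le2^{k-j}\Pi_{k-1}$. For the term $j=k$, we use that $x^2n_k\le1$ on the support of $\xi_k$ and that
\[
\xi_kx^2n_k\le C(s-2k)_+L^{-2(s-2k)}\le C/\log L .
\]
The claim follows.

For small $\eta$, both $u_t$ and $u_{xx}$ are therefore comparable to $\Pi_k$ on this range of $s$, and the bounds on $A$ follow. In the same way, $|u_x|\le Cx\Pi_k$. Moreover, $\Pi_k\le e^{\eta k}\le Cx^{-\eta}$.

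It remains to prove \eqref{div}. We take averages and norms over a period. Let $\tilde\Pi_k$ be the product with amplitude $\tau\in(0,\eta]$ in place of $\eta$. By lacunarity and the inequality $(1+\tau\cos t)^{q'}\le1+q'\tau\cos t+C(q)\tau^2$,
\[
\av{\Pi_k\tilde\Pi_k}=(1+\eta\tau/2)^k,\qquad\av{\tilde\Pi_k^{q'}}\le(1+C(q)\tau^2)^k .
\]
H\"older's inequality, with $\tau$ a small multiple of $\eta$, gives $\av{\Pi_k^q}\ge(1+c\eta^2)^k$ for some $c=c(q)>0$. So the integral in \eqref{div} is at least a positive multiple of $\sum_k(1+c\eta^2)^kL^{-2k\beta}$. This series diverges when $2\beta\log L\le\log(1+c\eta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $a_{11}(t,x_1)=A(|t|,x_1)$, and regard $u$ as a function on $\Omega$. Choose $\eta_0$ small enough for two purposes. First, $\eta_0\max\{p,p'\}<1$, so that the even extension of $u$ is locally in $W^{1,2}_p\cap W^{1,2}_{p'}$. Second, the unweighted problem is well posed in $W^{1,2}_p$, by perturbation from the heat equation.

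Let $\gamma=\theta-d$ and $\psi=(1+x_1^2)^{-1/2}$. Conjugation by $\psi^{\pm1}$ preserves the Neumann condition and changes $P$ only by bounded lower-order terms. We take $c_0\le\min\{c(p),(p-1)c(p')\}$ so small that $c_0/\log2<\min\{1,p-1\}$. Suppose that \eqref{eq} is well posed in $W^{1,2}_{p,\theta}$, and fix a large $\lambda$.

\emph{Case 1: $\gamma+1\le c_0\eta^2/\log L$.} Then $-1<\gamma<0$, so $\psi^p\le x_1^\gamma$. Let $\zeta$ be a cutoff function with compact support in $\{t>0\}$, equal to $1$ on $[2\pi,4\pi]\times[0,1]^d$. Since $Pu=0$ for $t>0$, the function $f=(P+\lambda)(\zeta u)$ is in $L_c^\infty$. Let $v\in W^{1,2}_{p,\theta}$ be the corresponding solution. Then $\psi(v-\zeta u)\in W^{1,2}_p$ solves a homogeneous Neumann problem, so $v=\zeta u$. This contradicts \eqref{div} with $q=p$ and $\beta=\gamma+1$.

\emph{Case 2: $p-1-\gamma\le c_0\eta^2/\log L$.} Then $0<\gamma<p-1$, so $\psi^px_1^\gamma\le1$. For $t<0$, put $\check u(t,x)=u(-t,x_1)$ and $W=D_{11}\check u\in L_{p',\mathrm{loc}}$. Then $a_{11}W=-\check u_t$. If $\phi$ is smooth, even in $x_1$, and compactly supported in $\{t<0\}$, integration by parts gives
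\[
\int_\Omega W\,P\phi=\int_\Omega(D_{11}\check u\,\phi_t+\check u_tD_{11}\phi)=0 .
\]
By density, this holds for all such $\phi\in W^{1,2}_p$ with the Neumann condition.

Given $f\in L_c^\infty$, solve the equation conjugated by $\psi$ in $W^{1,2}_p$. This gives a solution $v\in\psi W^{1,2}_p\subset W^{1,2}_p\cap W^{1,2}_{p,\theta}$ of $(P+\lambda)v=f$. Take $\phi=\check\zeta v$, where $\check\zeta(t,x)=\zeta(-t,x)$. We obtain
\[
\Big|\int_\Omega W\check\zeta f\Big|\le C\big\||v|+|Dv|\big\|_{L_p(\Omega\cap\operatorname{supp}\check\zeta)}\le C\|v\|_{W^{1,2}_{p,\theta}}\le C\|f\|_{p,\theta}.
\]
The second inequality follows from Hardy's inequality, since $\gamma<p$, and the third is \eqref{est}. By duality,
\[
\int_\Omega(W\check\zeta)^{p'}x_1^{-\gamma/(p-1)}\,dX<\infty .
\]
This contradicts \eqref{div} with $q=p'$ and $\beta=1-\gamma/(p-1)$.
\end{proof}

\end{document}
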